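\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{An extension of Kawashima's relation which contains all motivic relations among multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
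\maketitle

\begin{abstract}
We extend the product formula for Kawashima's Newton series to a functional equation for nested sums with the two denominators $n$ and $n+z$. Its first derivative at $z=0$ is an explicit family of relations among multiple zeta values (MZV's). We prove that the linear span of this family contains every motivic relation. In particular, the number of MZV's of a given weight that it leaves independent is at most the number conjectured by Zagier.
\end{abstract}
\textbf{keywords} multiple zeta value, Newton series, Kawashima's relation, pentagon equation

\section{Introduction}
For a multi-index $\bmu=(\mu_1,\ldots,\mu_p)$ of weight $|\bmu|=\mu_1+\cdots+\mu_p$, put
\[
 A_{\bmu}(n)=\sum_{0<n_1<\cdots<n_p\le n}\frac{1}{n_1^{\mu_1}\cdots n_p^{\mu_p}}.
\]
When $\mu_p\ge2$, the limit as $n\to\infty$ is the multiple zeta value $\zeta(\bmu)$. Zagier conjectured that the MZV's of weight $k$ span a $\Q$-vector space of dimension $d_k$, where $\sum d_kt^k=(1-t^2-t^3)^{-1}$. The upper bound is a theorem of Terasoma \cite{Te} and of Deligne and Goncharov \cite{DG}. For motivic MZV's, Brown \cite{Br} proved equality.

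Kawashima \cite{K} interpolated $A_{\bmu}(n)$ by a Newton series $G_{\bmu}(z)$ and proved the product formula
\begin{equation}\label{eq:kaw}
 G_{\bmu}(z)G_{\bnu}(z)=G_{\bmu*\bnu}(z),
\end{equation}
where $*$ is the harmonic product. The Taylor coefficients of (\ref{eq:kaw}) are relations among MZV's. The first coefficient gives linear relations, which include Ohno's relation \cite{K}, the quasi-derivation relation \cite{T} and the cyclic sum formula \cite{TW}. They leave about $2^{k-1}/k$ values of weight $k$ independent. Hirose, Maesaka, Seki and Watanabe \cite{HMSW} enlarged this linear family to the Drop 1 relation, which leaves a Fibonacci number of values. Tanaka conjectured that the first two coefficients of (\ref{eq:kaw}), with the shuffle product, give all relations (see \cite{K,BT}). To our knowledge this is open even for motivic relations.

By the recent proof of the Deligne--Drinfeld conjecture \cite{O,W}, Drinfeld's pentagon equation gives all motivic relations. The same then holds for the confluence relations of Hirose and Sato \cite{HS,F2}. Both families come from iterated integrals. In this paper we show that the method of Newton series gives all motivic relations too, once (\ref{eq:kaw}) is suitably extended, and that the first Taylor coefficient suffices.

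Here is an outline. Let $\kappa$ be a word in letters $a_1,a_2,\ldots$ and $c_1,c_2,\ldots$. We attach to it a nested sum $Z_\kappa(z)$, in which $a_k$ stands for $n^{-k}$ and $c_k$ for $(n+z)^{-k}$. Partial fractions define integers $\theta(\kappa;\bmu,\lambda)$, where $\lambda$ is another word (Section \ref{sec:finite}). In Section \ref{sec:newton} we prove that
\begin{equation}\label{eq:intro}
 \sum_{\bmu,\lambda}\theta(\kappa;\bmu,\lambda)\,G_{\bmu}(z)\,Z_\lambda(z)=Z_\kappa(0)\qquad(\re z>-1).
\end{equation}
For instance, the word $c_1a_2$ gives
\[
 \sum_{0<m\le n}\frac{1}{(m+z)n^2}+G_1(z)G_2(z)-G_{2,1}(z)=\zeta(1,2)+\zeta(3).
\]
For words in the $c_k$ alone, (\ref{eq:intro}) is equivalent to a theorem of Kaneko, Xu and Yamamoto \cite[Theorem 3.1]{KXY}, and that case already implies (\ref{eq:kaw}).

We differentiate (\ref{eq:intro}) at $z=0$ and expand the products of MZV's by the harmonic product. This gives one linear relation $\rho(\kappa)$ for each word $\kappa$ (Section \ref{sec:relations}). Let $\cR$ be the linear span of these relations, and let $\zm$ denote the motivic MZV. Our main result (Theorem \ref{th:main}) is
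\[
 \ker\zm\subset\cR\subset\ker\zeta .
\]
The table shows how many values of weight $k$ each family leaves independent.
\begin{center}
\begin{tabular}{|l|r|r|r|r|r|r|r|r|r|r|}\hline
 $k$ & 3&4&5&6&7&8&9&10&11&12\\ \hline
 Kawashima, linear part & 1&2&3&6&9&18&30&56&99&186\\ \hline
 Drop 1 & 1&2&3&5&8&13&21&34&55&89\\ \hline
 $\cR$, at most $d_k$ & 1&1&2&2&3&4&5&7&9&12\\ \hline
\end{tabular}
\end{center}
No family of relations can lower the last row unless Zagier's conjecture is false.

The proof goes through the pentagon equation (Section \ref{sec:pentagon}). The relations $\rho(\kappa)$ say that a certain coboundary is invariant under translation of the summation variables. We show that such a coboundary depends only on two letters of weight one, and is therefore a solution of the pentagon equation.

Several of our tools are borrowed. The use of partial fractions to reduce shifted sums to harmonic sums is familiar from \cite{MUW}. Refactorization as a source of solutions of the Yang--Baxter equation appears in \cite{V,Bo}. Infinite products of such solutions occur in \cite{FR}. The fact that a coboundary satisfies the pentagon equation underlies Drinfeld's twisting \cite{D}.

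Two questions remain open here. We do not prove Tanaka's conjecture for the original family (\ref{eq:kaw}). We also prove our relations only for real MZV's, so the equality $\cR=\ker\zm$, which Zagier's conjecture implies, is not established.

\section{Multi-indices and generating series}\label{sec:indices}
We use the notation of \cite{K}. Thus $V$ is the $\Q$-vector space on the non-empty multi-indices, $\phi$ is the empty multi-index, and $\tilde V=\Q\phi\oplus V$ is an algebra under $*$. For $\bmu=(\mu_1,\ldots,\mu_p)$, let $u\sigma(\bmu)$ be $(-1)^p$ times the sum of all refinements of $\bmu$, and let $\bmu^+=(\mu_1,\ldots,\mu_{p-1},\mu_p+1)$. Both maps are extended linearly to $V$. We put
\[
 \gamma_0(\bmu)=\bigl(u\sigma(\bmu)\bigr)^+,\qquad \gamma_0(\phi)=0 .
\]

Let $W$ be the subalgebra of $\tilde V$ spanned by $\phi$ and the multi-indices whose last entry is at least $2$. The maps $\zeta$ and $\zm$ are defined on $W$. By \cite{H}, $\tilde V$ is the polynomial algebra over $W$ in the element $(1)$. We write $\reg\colon\tilde V\to W$ for the $W$-algebra homomorphism that kills $(1)$, and we put $\zeta_*=\zeta\circ\reg$.

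From now on $\cE=\bigoplus_{k\ge0}\cE_k$ is a graded $\Q$-algebra, and the degree is called the weight. Infinite sums are taken in the completion with respect to the weight, after any necessary extension of scalars. Identities, limits and estimates are understood in each weight separately.

\begin{definition}
A \emph{standard series} in $\cE$ is a series $R(s)=1+\sum_{k\ge1}R_ks^{-k}$ with $R_k\in\cE_k$. We put $R_{\bmu}=R_{\mu_1}\cdots R_{\mu_p}$ and $R_\phi=1$. For a linear map $f$ from $\tilde V$ to a commutative $\Q$-algebra, we define
\[
 f[R]=\sum_{\bmu}f(\bmu)R_{\bmu},
\]
where the sum includes $\bmu=\phi$.
\end{definition}

The product $RS=R(s)S(s)$ of two standard series is standard. If $A(n)$ denotes the map $\bmu\mapsto A_{\bmu}(n)$, with $A_\phi(n)=1$, then
\begin{equation}\label{eq:prod}
 A(n)[R]=R(1)R(2)\cdots R(n).
\end{equation}
We call standard series \emph{free} if their coefficients are independent non-commuting variables. We say that two series \emph{commute} if every coefficient of one commutes with every coefficient of the other.

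\begin{proposition}\label{prop:comm}
If $R$ and $S$ commute, then $f[RS]=\sum_{\bmu,\bnu}f(\bmu*\bnu)R_{\bmu}S_{\bnu}$. In particular:

{\rm(i)} if $f$ is an algebra homomorphism, then $f[RS]=f[R]f[S]$;

{\rm(ii)} if $f$ kills $\phi$ and $V*V$, then $f[RS]=f[R]+f[S]$.
\end{proposition}
\begin{proof}
The $k$-th coefficient of $RS$ is $\sum_{i+j=k}R_iS_j$, where $R_0=S_0=1$. When a product of such coefficients is expanded, its terms are indexed by the two-row matrices of non-negative integers without a zero column. These are the matrices that define the harmonic product \cite[Section 2]{K}.
\end{proof}

Let $\cF=\Q\langle a_k,c_k\mid k\ge1\rangle$ be the algebra of two free series $a(s)$ and $c(s)$. Words in its generators are denoted by $\kappa$ and $\lambda$. For $g\in\cF$, we write $g(R,S)$ for the result of substituting $R$ for $a$ and $S$ for $c$.

Define $\pi(\kappa)\in\tilde V$ by $f[ca]=\sum_\kappa f(\pi(\kappa))\,\kappa$. Explicitly, $\pi(\kappa)$ is the sum of the multi-indices obtained from the subscripts of $\kappa$ by merging any number of subwords $c_ka_l$ into single entries $k+l$. For example, $\pi(c_1a_2)=(1,2)+(3)$ and $\pi(a_1c_2)=(1,2)$.

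If $r$ is one of several free series, we denote by $\partial_r$ the derivation that sends $r(s)$ to its derivative $r'(s)$ and kills the other series. Thus $\partial_r r_k=-(k-1)r_{k-1}$.

\begin{lemma}\label{lem:rigid}
Let $g\in\cF$, and let $x,y,w$ be free series. If $\partial_y\,g(x,yw)=0$, then no $c_k$ with $k\ge2$ occurs in $g$. If $\partial_y\,g(yw,x)=0$, then no $a_k$ with $k\ge2$ occurs in $g$.
\end{lemma}
\begin{proof}
By symmetry it is enough to prove the first assertion. Let $g_0$ be the part of $g$ consisting of its shortest words. The shortest part of $g(x,yw)$ is obtained from $g_0$ by putting $a_k=x_k$ and $c_k=y_k+w_k$. It is killed by $\partial_y$, because $\partial_y$ preserves the length of words.

The elements $x_k$, $y_k$ and $c_k=y_k+w_k$ are free generators. In these generators, $\partial_y$ acts on $g_0$ by replacing one letter $c_k$ by $-(k-1)y_{k-1}$ in all possible ways. The resulting word determines the original word and the position of the letter, so there is no cancellation. Hence $g_0$ contains no $c_k$ with $k\ge2$. Then $\partial_y\,g_0(x,yw)=0$, and we may repeat the argument with $g-g_0$.
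\end{proof}

\section{A formula for finite products}\label{sec:finite}
In this section we interchange the factors $a(s)$ and $c(s+t)$, and deduce a difference equation for their finite products.

Let $K$ be a field containing $\Q$, and let $w\in K$. We say that a series is \emph{of type $w$} if its component of weight $0$ is $1$ and its component of weight $k\ge1$ lies in $\cE_k\otimes(s+w)^{-1}K[(s+w)^{-1}]$.

\begin{lemma}\label{lem:fact}
Let $w_1,\ldots,w_n\in K$ be distinct. Every product of series of these types is uniquely of the form $X_1\cdots X_n$ with $X_i$ of type $w_i$.
\end{lemma}
\begin{proof}
Suppose that the $X_i$ are determined in weights less than $k$. The sum of their components of weight $k$ must then equal a known rational function of $s$. This function vanishes at infinity and has poles only at the points $-w_i$. So the required components are its principal parts.
\end{proof}

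Taking $K=\Q(t)$, we can write
\begin{equation}\label{eq:refact}
 a(s)\,c(s+t)=\tilde c(s+t)\,\tilde a(s),
\end{equation}
where $\tilde a(s)=1+\sum_{k\ge1}\tilde a_ks^{-k}$ and $\tilde c(s)=1+\sum_{k\ge1}\tilde c_ks^{-k}$. For $i,j\ge1$, the function $s^{-i}(s+t)^{-j}$ is an integral combination of the $t^{-l}s^{-k}$ and $t^{-l}(s+t)^{-k}$ with $k,l\ge1$ and $k+l=i+j$. The recursion in the proof above therefore shows that $\tilde a_k-a_k$ and $\tilde c_k-c_k$ are series in $t^{-1}$ without constant term. Their coefficients of $t^{-l}$ are integral elements of $\cF$ of weight $k+l$.

\begin{definition}
Let $\beta(t)=1+\sum_{l\ge1}\beta_lt^{-l}$ be the algebra homomorphism $a_k\mapsto\tilde a_k$, $c_k\mapsto\tilde c_k$. Let $\Theta(t)$ be the operator $g\mapsto c(t)\cdot\beta(t)(g)$. Both are standard series in the algebra of operators on $\cF$, graded by the increase in weight. We denote by $\theta(\kappa;\bmu,\lambda)\in\Z$ the coefficient of $\kappa$ in $\Theta_{\bmu}(\lambda)$.
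\end{definition}

For example, $\beta_1(a_k)=[a_k,c_1]$ and $\beta_1(c_k)=[c_k,a_1]$. Up to words of length three,
\[
 \beta_2(c_1)=-\beta_2(a_1)=[a_2,c_1]-[a_1,c_2].
\]

\begin{definition}
Three standard series $(a,b,c)$ in $\cE$ form a \emph{Yang--Baxter triple} if
\begin{equation}\label{eq:YB}
 a(s)\,c(s+t)\,b(t)=b(t)\,c(s+t)\,a(s)
\end{equation}
as rational functions of $s$ and $t$. We denote by $\cY$ the algebra generated by symbols $a_k,b_k,c_k$ $(k\ge1)$ subject only to (\ref{eq:YB}).
\end{definition}

An identity in $\cY$ holds for every Yang--Baxter triple. Since (\ref{eq:YB}) is symmetric, $\cY$ has an involution $\iota$ that exchanges $a$ and $b$ and fixes $c$. Differentiating (\ref{eq:YB}) in $s$ and in $t$ shows that $\cY$ has the derivations
\[
 D_a\colon(a,b,c)\mapsto(a',0,c'),\qquad D_b=\iota D_a\iota\colon(a,b,c)\mapsto(0,b',c').
\]

\begin{proposition}\label{prop:Y}
{\rm(i)} The algebra $\cY$ acts on $\cF$, with $a$ and $c$ acting by left multiplication and $b$ by $\beta$. The natural map $\cF\to\cY$ is injective.

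{\rm(ii)} For $g\in\cF$ we have $b(t)\,g\,b(t)^{-1}=\beta(t)(g)$ in $\cY$.

{\rm(iii)} We have $[b(t),a_1+c_1]=0$ and $[a(s),b_1+c_1]=0$.

{\rm(iv)} We have $[\partial_c,\beta(t)]=\beta'(t)$ and $[\partial_a,\beta(t)]=-\beta'(t)$.
\end{proposition}
\begin{proof}
(i) Equation (\ref{eq:refact}) says that $\beta(t)$ sends $c(s+t)a(s)$ to $a(s)c(s+t)$. As $\beta(t)$ is multiplicative, this is (\ref{eq:YB}) for the three operators. Acting on $1\in\cF$ gives a left inverse of $\cF\to\cY$.

(ii) By (\ref{eq:YB}), the conjugates of $c(s+t)$ and $a(s)$ by $b(t)$ have product $a(s)c(s+t)$. By Lemma \ref{lem:fact} they equal $\tilde c(s+t)$ and $\tilde a(s)$.

(iii) Compare the coefficients of $s^{-1}$ in the expansion of (\ref{eq:YB}) at $s=\infty$, and then apply $\iota$.

(iv) On $\cF$ we have $D_b=\partial_c$ and $D_a=\partial_a+\partial_c$. Apply these two derivations to (ii).
\end{proof}

\begin{proposition}\label{prop:finite}
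Put $P_N(z)=c(1+z)a(1)\,c(2+z)a(2)\cdots c(N+z)a(N)$. For positive integers $n$ and $N$, we have in $\cY$
\[
 c(n)b(n)\,P_N(n)=P_N(n-1)\,c(N+n)\,b(n).
\]
\end{proposition}
\begin{proof}
Move $b(n)$ to the right using (\ref{eq:YB}). The left-hand side becomes
\[
 c(n)\,a(1)c(1+n)\,a(2)c(2+n)\cdots a(N)c(N+n)\,b(n),
\]
which is the right-hand side.
\end{proof}

\section{The Newton series}\label{sec:newton}
Let $G_{\bmu}(z)$ be the Newton series that interpolates $A_{\bmu}(n)$, with $G_\phi=1$. We write $G(z)$ for the map $\bmu\mapsto G_{\bmu}(z)$. By \cite[Propositions 2.3, 5.1 and 5.2]{K}, $G_{\bmu}(z)$ is holomorphic for $\re z>-1$, and for $\bmu\ne\phi$ its Taylor expansion is
\begin{equation}\label{eq:taylor}
 G_{\bmu}(z)=\sum_{m\ge1}(-1)^m\zeta\bigl(u\sigma(\bmu)\circledast(\underbrace{1,\ldots,1}_m)\bigr)z^m .
\end{equation}
Here $\circledast$ adds the last entries of two multi-indices and takes the harmonic product of the remaining parts. In particular, $G'(0)=-\zeta\circ\gamma_0$.

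\begin{lemma}\label{lem:G}
We have $G_{\bmu}(z)=O(|z|)$ for $\re z\ge1$.
\end{lemma}
\begin{proof}
For $\bmu\neq\phi$, the sequence $A_{\bmu}(n)$ is a linear combination of sums $S_{\bnu}(n)$ defined with weak inequalities. By \cite[Theorem 3.8]{K}, the sequence $S_{\bnu}(n+1)-S_{\bnu}(n)$ is completely monotone. By Hausdorff's theorem it equals $\int t^n\,d\omega(t)$ for a finite measure $\omega$ on $[0,1]$. The Newton series of $S_{\bnu}$ is then
\[
 -\sum_{n\ge1}(-1)^n\binom zn\int(1-t)^{n-1}d\omega(t)=\int\frac{1-t^z}{1-t}\,d\omega(t)\qquad(\re z>0),
\]
because $\sum_n|\binom zn|$ converges there. For $\re z\ge1$ the integrand is at most $|z|$ in absolute value.
\end{proof}

Put $h=a_1+c_1$ and $H_N=1+1/2+\cdots+1/N$.

\begin{lemma}\label{lem:Z}
The limit
\[
 Z(z)=\sum_\kappa Z_\kappa(z)\,\kappa=\lim_{N\to\infty}P_N(z)e^{-H_Nh}
\]
exists and is holomorphic for $\re z>-1$. Each $Z_\kappa(z)$ has polynomial growth for $\re z\ge0$. Moreover $Z'(z)=\partial_cZ(z)$ and $Z(0)=\zeta_*[ca]$.
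\end{lemma}
\begin{proof}
Fix $\varepsilon>0$. Uniformly for $\re z\ge-1+\varepsilon$, we have
\[
 c(n+z)a(n)e^{-h/n}=1+O\bigl((1+|z|)n^{-2}\bigr).
\]
Conjugating by $e^{H_{n-1}h}$ introduces only powers of $\log n$. Hence the $n$-th factor of the ordered product
\[
 P_N(z)e^{-H_Nh}=\prod_{n=1}^Ne^{H_{n-1}h}\,c(n+z)a(n)\,e^{-H_nh}
\]
is $1+O((1+|z|)n^{-3/2})$. So the product converges locally uniformly, and its component of weight $k$ is $O((1+|z|)^k)$. Since $P_N'(z)=\partial_cP_N(z)$ and $\partial_ch=0$, we get $Z'(z)=\partial_cZ(z)$.

For a free series $R$, the same estimate shows that $A(N)[R]e^{-H_NR_1}$ tends to $f[R]$ for some linear map $f$. By (\ref{eq:prod}) we have $f[RS]=f[R]f[S]$ for commuting series, so $f$ is a homomorphism by Proposition \ref{prop:comm}. It kills $(1)$ and agrees with $\zeta$ on $W$. Thus $f=\zeta_*$, and $Z(0)=\zeta_*[ca]$.
\end{proof}

Suppose that the letters of $\kappa$ have subscripts $k_1,\ldots,k_p$ with $k_p\ge2$. Then the exponential factor plays no role, and
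\[
 Z_\kappa(z)=\sum\frac1{(n_1+\epsilon_1z)^{k_1}\cdots(n_p+\epsilon_pz)^{k_p}} .
\]
Here $\epsilon_i=0$ for a letter $a_k$ and $\epsilon_i=1$ for a letter $c_k$. The sum is over positive integers with $n_i\le n_{i+1}$ if $(\epsilon_i,\epsilon_{i+1})=(1,0)$, and $n_i<n_{i+1}$ otherwise.

\begin{theorem}\label{th:func}
For $\re z>-1$ we have in $\cY$
\begin{equation}\label{eq:func}
 G(z)[cb]\;Z(z)=Z(0)\;G(z)[b].
\end{equation}
Consequently $G(z)[\Theta]\bigl(Z(z)\bigr)=Z(0)$. In other words, {\rm(\ref{eq:intro})} holds for every word $\kappa$.
\end{theorem}
\begin{proof}
Multiply the identity of Proposition \ref{prop:finite} on the right by $e^{-H_Nh}$. This factor commutes with $b(n)$, and $e^{H_Nh}c(N+n)e^{-H_Nh}\to1$ as $N\to\infty$. We obtain
\[
 c(n)b(n)\,Z(n)=Z(n-1)\,b(n)\qquad(n\ge1).
\]
By induction and (\ref{eq:prod}), equation (\ref{eq:func}) holds at every positive integer. Both sides are holomorphic and have polynomial growth for $\re z\ge1$, by Lemmas \ref{lem:G} and \ref{lem:Z}. So they coincide by Carlson's theorem. For the last assertion, let both sides act on $1\in\cF$ and use $\beta(t)(1)=1$.
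\end{proof}

\begin{remark}
If $b$ and $c$ commute, then $(1,b,c)$ and $(1,1,c)$ are Yang--Baxter triples. Comparing (\ref{eq:func}) for the two gives $G(z)[cb]=G(z)[c]\,G(z)[b]$. By Proposition \ref{prop:comm}, this is (\ref{eq:kaw}). Thus Theorem \ref{th:func} contains \cite[Theorem 5.3]{K}.
\end{remark}

\section{A class of relations among multiple zeta values}\label{sec:relations}
By (\ref{eq:taylor}) and Lemma \ref{lem:Z}, every Taylor coefficient of (\ref{eq:intro}) is a quadratic relation among MZV's. We shall need only the first one.

\begin{definition}
For each word $\kappa$, define $\rho(\kappa)\in W$ by
\begin{equation}\label{eq:E}
 E=\sum_\kappa\rho(\kappa)\,\kappa=\gamma_0[\Theta]\bigl(\reg[ca]\bigr)-\partial_c\reg[ca],
\end{equation}
where coefficients in $W$ are multiplied by $*$. Let $\cR$ be the $\Q$-linear span of the $\rho(\kappa)$.
\end{definition}

Let $k_i$ be the subscript of the $i$-th letter of $\kappa$, and let $\kappa^{(i)}$ be the word in which this subscript is raised by one. Then
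\[
 \rho(\kappa)=\sum_ik_i\reg\pi(\kappa^{(i)})+\sum_{\bmu\ne\phi,\ \lambda}\theta(\kappa;\bmu,\lambda)\,\bigl(u\sigma(\bmu)\bigr)^+*\reg\pi(\lambda),
\]
where $i$ runs over the positions of the letters $c_k$. This element is homogeneous, and its weight is one more than that of $\kappa$.

\begin{corollary}\label{cor:rel}
We have $\cR\subset\ker\zeta$.
\end{corollary}
\begin{proof}
Differentiate $G(z)[\Theta](Z(z))=Z(0)$ at $z=0$. Then use Lemma \ref{lem:Z} and $G'(0)=-\zeta\circ\gamma_0$.
\end{proof}

For example, $\rho(c_2)=(3)-(1,2)$ is Euler's relation. In weight $4$ we find
\begin{align*}
 \rho(c_3)&=2(4)-(1,3)-(2,2)-(1,1,2),\\
 \rho(c_1a_2)&=(4)-(1,1,2),\\
 \rho(c_1c_2)&=3(1,3)+(1,1,2)-(2,2)-(4).
\end{align*}
These are three independent relations, while the linear part of Kawashima's relation has rank two in this weight.

\begin{proposition}\label{prop:ideal}
The space $\cR$ is an ideal of $(W,*)$.
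\end{proposition}
\begin{proof}
Take the tensor product of $\cF$ with the algebra of a free series $e$, and let $\beta$, $\Theta$ and $\partial_c$ act on the first factor. Let $\delta$ be the homomorphism from $\cF$ to this tensor product given by $a\mapsto ae$ and $c\mapsto c$. Applying $\delta$ to (\ref{eq:refact}), we get
\[
 \delta\bigl(\tilde c(s+t)\bigr)\,\delta\bigl(\tilde a(s)\bigr)=a(s)e(s)c(s+t)=\tilde c(s+t)\cdot\tilde a(s)e(s).
\]
By Lemma \ref{lem:fact}, $\delta(\tilde c)=\tilde c$ and $\delta(\tilde a)=\tilde ae$. So $\delta$ commutes with $\beta$, and hence with $\Theta$. It also commutes with $\partial_c$.

Proposition \ref{prop:comm} gives $\delta(\reg[ca])=\reg[ca]\reg[e]$. Therefore $\delta(E)=E\reg[e]$. The coefficients of the left-hand side lie in $\cR$, and those of the right-hand side are the products $\rho(\kappa)*\reg(\bnu)$.
\end{proof}

We can therefore form the algebra $\Bbbk=W/\cR$. Let $\xi,\gamma\colon\tilde V\to\Bbbk$ be the maps induced by $\reg$ and $\gamma_0$. The map $\xi$ is a homomorphism and kills $(1)$. From now on, scalars are extended to $\Bbbk$.

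\begin{proposition}\label{prop:formal}
{\rm(i)} If $R$ is a standard series and $D$ is a derivation with $D(R(s))=R'(s)$, then $D\xi[R]=\gamma[R]\,\xi[R]$.

{\rm(ii)} We have $\gamma(V*V)=0$. That is, $\cR$ contains the linear part of Kawashima's relation.

{\rm(iii)} In $\cY$ we have $\partial_c\xi[ca]=\gamma[cb]\,\xi[ca]-\xi[ca]\,\gamma[b]$.

{\rm(iv)} The element $\xi[b]$ normalizes $\cF$, and $\xi[cb]\,\xi[b]^{-1}\in\cF$.
\end{proposition}
\begin{proof}
By (\ref{eq:E}) we have
\begin{equation}\label{eq:formal}
 \partial_c\xi[ca]=\gamma[\Theta]\bigl(\xi[ca]\bigr).
\end{equation}
The substitution $a\mapsto1$ sends $\tilde a$ to $1$ and $\tilde c$ to $c$. So it turns (\ref{eq:formal}) into $\partial_c\xi[c]=\gamma[c]\,\xi[c]$. As $c$ is free, this proves (i).

Now take the tensor product of the algebras of two free series $R$ and $S$, with $D=\partial_R+\partial_S$. Apply (i) to $R$, $S$ and $RS$, and use $\xi[RS]=\xi[R]\xi[S]$. We obtain $\gamma[RS]=\gamma[R]+\gamma[S]$, which is (ii) by Proposition \ref{prop:comm}.

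For (iii) and (iv), let $e$ be a free series, and map $g\otimes e_{\bmu}$ to $g\,b_{\bmu}\in\cY$ for $g\in\cF$. By Proposition \ref{prop:Y} (ii), this map carries the operators $\beta(t)\otimes e(t)$ and $\Theta(t)\otimes e(t)$ to left multiplication by $b(t)$ and by $c(t)b(t)$. Here $e(t)$ acts by left multiplication. Each of these two operators is a product of two commuting series. Proposition \ref{prop:comm} and (ii) therefore give
\[
 \gamma[cb]\,g=\gamma[\Theta](g)+g\,\gamma[b],\quad
 \xi[b]\,g=\xi[\beta](g)\,\xi[b],\quad
 \xi[cb]=\xi[\Theta](1)\,\xi[b].
\]
The first formula and (\ref{eq:formal}) prove (iii). The other two prove (iv), since $\xi[\beta]$ is invertible.
\end{proof}

\section{The pentagon equation}\label{sec:pentagon}
In this section we show that the classes $\xi(\bmu)\in\Bbbk$ are, up to sign, the coefficients of a solution of the pentagon equation. Define an element $\Pi$ of $\cY$ by
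\begin{equation}\label{eq:Pi}
 \xi[ca]\,\xi[b]=\xi[cb]\,\xi[a]\,\Pi .
\end{equation}

\begin{proposition}\label{prop:Pi}
We have $\Pi\in\cF$ and $\partial_a\Pi=\partial_c\Pi=0$.
\end{proposition}
\begin{proof}
Write $\xi[cb]=g\,\xi[b]$ with $g\in\cF$. Then
\[
 \Pi=\xi[a]^{-1}\cdot\xi[b]^{-1}\bigl(g^{-1}\xi[ca]\bigr)\xi[b],
\]
which lies in $\cF$ by Proposition \ref{prop:formal} (iv). By parts (i) and (iii) of the same proposition,
\[
 D_b\Pi=\xi[a]^{-1}\xi[cb]^{-1}\bigl(-\gamma[cb]\,\xi[ca]+\partial_c\xi[ca]+\xi[ca]\,\gamma[b]\bigr)\xi[b]=0 .
\]
Since $\iota(\Pi)=\Pi^{-1}$, we also have $D_a\Pi=0$. On $\cF$ these two derivations are $\partial_c$ and $\partial_a+\partial_c$.
\end{proof}

We shall apply (\ref{eq:Pi}) to five triples of operators. Let $\cF_3$ be the algebra of three free series $r_2,r_3,r_4$, and put $\partial_j=\partial_{r_j}$. For $1\le i<j\le4$ we define a standard series $R_{ij}$ of operators on $\cF_3$ as follows.
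\begin{itemize}
\item $R_{1j}(s)$ is left multiplication by $r_j(s)$.
\item For $i\ge2$, $R_{ij}(s)$ is the homomorphism that acts as $\beta(s)$ on $(a,c)=(r_i,r_j)$ and fixes the third series.
\end{itemize}
Clearly $R_{ij}$ and $R_{kl}$ commute when $\{i,j\}$ and $\{k,l\}$ are disjoint. Proposition \ref{prop:Y} (iv) gives
\begin{equation}\label{eq:shift}
 [\partial_l,R_{ij}(s)]=(\delta_{lj}-\delta_{li})R_{ij}'(s)\qquad(l=2,3,4).
\end{equation}

For $I,J\subset\{1,2,3,4\}$, we write $I<J$ if $\max I<\min J$. In that case we put $R_{I,J}=\prod_{i\in I}\prod_{j\in J}R_{ij}$, with $i$ increasing and $j$ decreasing from left to right. For example,
\[
 R_{12,34}=R_{14}R_{13}R_{24}R_{23}=R_{14}R_{24}R_{13}R_{23}.
\]

\begin{lemma}\label{lem:four}
Let $I<J<K$ be non-empty. Then $(a,b,c)=(R_{I,J},R_{J,K},R_{I,K})$ is a Yang--Baxter triple, with $ca=R_{I,J\cup K}$ and $cb=R_{I\cup J,K}$.
\end{lemma}
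\begin{proof}
The formulas for $ca$ and $cb$ are immediate. For singletons with $I=\{1\}$, equation (\ref{eq:YB}) holds as in Proposition \ref{prop:Y} (i).

For the singletons $2,3,4$, let $v$ be a new variable. Put $X_2=r_2(v)$, $X_3=r_3(v+s)$ and $X_4=r_4(v+s+t)$. Applying $R_{34}(t)$, $R_{24}(s+t)$, $R_{23}(s)$ in turn gives
\[
 X_4X_3X_2\mapsto X_3X_4X_2\mapsto X_3X_2X_4\mapsto X_2X_3X_4 .
\]
Applying them in the opposite order gives
\[
 X_4X_3X_2\mapsto X_4X_2X_3\mapsto X_2X_4X_3\mapsto X_2X_3X_4 .
\]
Both composites are homomorphisms. By Lemma \ref{lem:fact} in the variable $v$, they agree on each $X_i$. Hence they are equal.

Three cases remain. In each of them we omit the arguments, which are $s$, $t$ and $s+t$ for the factors of $a$, $b$ and $c$ respectively. Using the cases already proved and the commutation of disjoint pairs, we find for $(1,2,34)$, $(1,23,4)$ and $(12,3,4)$, in this order,
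\begin{align*}
 R_{12}\,R_{14}R_{13}\,R_{24}R_{23}&=R_{24}R_{14}R_{12}R_{13}R_{23}=R_{24}R_{23}\,R_{14}R_{13}\,R_{12},\\
 R_{13}R_{12}\,R_{14}\,R_{24}R_{34}&=R_{24}R_{13}R_{14}R_{34}R_{12}=R_{24}R_{34}\,R_{14}\,R_{13}R_{12},\\
 R_{13}R_{23}\,R_{14}R_{24}\,R_{34}&=R_{13}R_{14}R_{34}R_{24}R_{23}=R_{34}\,R_{14}R_{24}\,R_{13}R_{23}.\qedhere
\end{align*}
\end{proof}

Let $t_{ij}$ be the coefficient of $s^{-1}$ in $R_{ij}(s)$. For $g\in\cF$, put $g_{I,J,K}=g(R_{I,J},R_{I,K})$.

\begin{proposition}\label{prop:rigid}
The series $\Pi$ involves only the letters $a_1$ and $c_1$, and
\begin{equation}\label{eq:pentop}
 \Pi_{12,3,4}\,\Pi_{1,2,34}=\Pi_{1,2,3}\,\Pi_{1,23,4}\,\Pi_{2,3,4}.
\end{equation}
\end{proposition}
\begin{proof}
Assume that the components of $\Pi$ of weight less than $n$ involve only $a_1$ and $c_1$. We write $\equiv$ for equality in weights at most $n$, and we put $T_{I,J}=\xi[R_{I,J}]$.

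By Proposition \ref{prop:Y} (iii) and the commutation of disjoint pairs,
\begin{itemize}
\item $T_{3,4}$ commutes with $t_{12}$, with $t_{13}+t_{14}$ and with $T_{1,2}$;
\item $T_{1,2}$ commutes with $t_{13}+t_{23}$ and with $t_{14}+t_{24}$;
\item $T_{2,3}$ commutes with $t_{12}+t_{13}$ and with $t_{14}$.
\end{itemize}
Each $T_{I,J}$ has constant term $1$. So, in weights at most $n$, these three elements commute with $\Pi_{1,2,34}$, $\Pi_{12,3,4}$ and $\Pi_{1,23,4}$ respectively. Using (\ref{eq:Pi}) and Lemma \ref{lem:four}, we can now rewrite one product in two ways:
\begin{align*}
 T_{1,234}T_{2,34}T_{3,4}&=T_{12,34}T_{1,2}\,\Pi_{1,2,34}\,T_{3,4}\\
 &\equiv T_{12,34}T_{3,4}T_{1,2}\,\Pi_{1,2,34}\\
 &\equiv T_{123,4}T_{12,3}T_{1,2}\,\Pi_{12,3,4}\Pi_{1,2,34},\\[1mm]
 T_{1,234}T_{2,34}T_{3,4}&=T_{1,234}T_{23,4}T_{2,3}\,\Pi_{2,3,4}\\
 &\equiv T_{123,4}T_{1,23}T_{2,3}\,\Pi_{1,23,4}\Pi_{2,3,4}\\
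 &=T_{123,4}T_{12,3}T_{1,2}\,\Pi_{1,2,3}\Pi_{1,23,4}\Pi_{2,3,4}.
\end{align*}
Thus (\ref{eq:pentop}) holds in weights at most $n$. Let $g$ be the component of $\Pi$ of weight $n$. By the induction hypothesis,
\begin{equation}\label{eq:cocycle}
 g_{12,3,4}+g_{1,2,34}-g_{1,2,3}-g_{1,23,4}-g_{2,3,4}
\end{equation}
is a polynomial in the $t_{ij}$. By (\ref{eq:shift}) it therefore commutes with $\partial_3$ and $\partial_4$.

Suppose that the commutator with $\partial_l$ sends each of $R_{I,J}$ and $R_{I,K}$ either to $0$ or to its derivative. Then $[\partial_l,g_{I,J,K}]=0$, because $\partial_ag=\partial_cg=0$ by Proposition \ref{prop:Pi}.

For $l=4$, equation (\ref{eq:shift}) shows that this applies to every term of (\ref{eq:cocycle}) except $g_{1,2,34}$. That term is left multiplication by $g(r_2,r_4r_3)$. Hence $\partial_4\,g(r_2,r_4r_3)=0$. By Lemma \ref{lem:rigid}, no $c_k$ with $k\ge2$ occurs in $g$.

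It follows that $g_{1,2,34}$ commutes with $\partial_3$ as well. So do $g_{12,3,4}$, $g_{1,2,3}$ and $g_{2,3,4}$, by (\ref{eq:shift}) and the observation above. The remaining term gives $\partial_3\,g(r_3r_2,r_4)=0$. By Lemma \ref{lem:rigid}, no $a_k$ with $k\ge2$ occurs in $g$. This completes the induction, and proves (\ref{eq:pentop}) in every weight.
\end{proof}

Let $\mathfrak t_4$ be the Lie algebra generated by symbols $t_{ij}=t_{ji}$ $(1\le i\ne j\le4)$, with the relations $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. A \emph{pentagon series} is a series $\Phi(x,y)$ that is the exponential of a Lie series without linear terms and satisfies
\begin{multline}\label{eq:pent}
 \Phi(t_{13}+t_{23},t_{34})\,\Phi(t_{12},t_{23}+t_{24})\\
 =\Phi(t_{12},t_{23})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{23},t_{34})
\end{multline}
in the completed enveloping algebra of $\mathfrak t_4$. This is Drinfeld's equation \cite{D} with all words reversed, to suit our order of summation. For $\bmu=(\mu_1,\ldots,\mu_p)$ with $\mu_p\ge2$, we denote by $\Phi_{\bmu}$ the coefficient of $yx^{\mu_1-1}\cdots yx^{\mu_p-1}$ in $\Phi$, multiplied by $(-1)^p$.

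\begin{theorem}\label{th:pent}
There is a pentagon series $\Phi$ over $\Bbbk$ such that $\Phi_{\bmu}=\xi(\bmu)$ for every $\bmu$ whose last entry is at least $2$.
\end{theorem}
\begin{proof}
Regard $\Pi$ as a series $\Pi(a_1,c_1)$ in two letters. Apply (\ref{eq:Pi}) to the triple $(a\otimes a,b\otimes b,c\otimes c)$ in $\cY\otimes\cY$. Proposition \ref{prop:comm} (i) then shows that
\[
 \Pi(a_1\otimes1+1\otimes a_1,\ c_1\otimes1+1\otimes c_1)=\Pi\otimes\Pi .
\]
So $\log\Pi$ is a Lie series. It has no linear term, because $\xi$ kills $(1)$.

Put $\Phi(x,y)=\Pi(x,-x-y)$. By Proposition \ref{prop:Y} (iii), $a_1+b_1+c_1$ commutes with $a_1$, $b_1$ and $c_1$. Hence $\Pi=\Phi(a_1,b_1)$ in $\cY$.

The operators $t_{ij}$ on $\cF_3$ satisfy the relations of $\mathfrak t_4$. By (\ref{eq:pentop}), the two sides of (\ref{eq:pent}) act in the same way on $\cF_3$. They also become equal when $t_{12},t_{13},t_{14}$ are set to zero. The Lie subalgebra generated by these three elements is an ideal of $\mathfrak t_4$. So the quotient of the two sides is a series in $t_{12},t_{13},t_{14}$. These elements act on $\cF_3$ as left multiplication by free generators. The quotient is therefore $1$, which proves (\ref{eq:pent}).

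It remains to find the coefficients of $\Phi$. In $\Q\langle x,y\rangle$ take
\[
 a(s)=(1-x/s)^{-1},\qquad b(s)=(1-y/s)^{-1},\qquad c(s)=1-(x+y)/s .
\]
This choice was suggested by the discrete iterated integrals of \cite{MSW}. It is a Yang--Baxter triple, since
\[
 (s-x)^{-1}(s+t-x-y)(t-y)^{-1}=(s-x)^{-1}+(t-y)^{-1},
\]
and the same holds with the three factors reversed. We have
\[
 c(s)a(s)=1-\sum_{k\ge1}yx^{k-1}s^{-k},\qquad c(s)b(s)=1-\sum_{k\ge1}xy^{k-1}s^{-k},
\]
and (\ref{eq:Pi}) reads $\xi[ca]\,\xi[b]=\xi[cb]\,\xi[a]\,\Phi(x,y)$. Every non-constant word of $\xi[cb]\,\xi[a]$ begins with $x$, and every non-constant word of $\xi[b]$ ends with $y$. So a word that begins with $y$ and ends with $x$ has the same coefficient in $\Phi$ as in $\xi[ca]$. This gives $\Phi_{\bmu}=\xi(\bmu)$.
\end{proof}

\section{The number of the relations}
Let $\cH$ be the graded algebra of motivic MZV's, with $\zm(2)\ne0$. We use the following known results.
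\begin{itemize}
\item[(a)] There is a pentagon series $\Phi^{\mathfrak m}$ over $\cH$ with $\Phi^{\mathfrak m}_{\bmu}=\zm(\bmu)$ (see \cite{DG} and \cite[Chapter 25]{A}).
\item[(b)] The component of $\cH$ of weight $k$ has dimension $d_k$ \cite{Br}.
\item[(c)] A homogeneous Lie polynomial of degree $n\ge3$ that satisfies the linearization of (\ref{eq:pent}) belongs to the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite[Theorem 3]{F1}.
\item[(d)] Let $l_n$ be the dimension in weight $n$ of the free Lie algebra on one generator in each of the weights $3,5,7,\ldots$. The component of $\mathfrak{grt}_1$ of weight $n$ has dimension at most $l_n$ (\cite{O}; see \cite[Theorem 1.1]{W}).
\end{itemize}
The next proposition is a standard consequence of these facts.

\begin{proposition}\label{prop:mot}
Let $\Phi$ be a pentagon series over a commutative $\Q$-algebra $B$. Then there is a homomorphism $\cH\to B$ that sends $\zm(\bmu)$ to $\Phi_{\bmu}$.
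\end{proposition}
\begin{proof}
Let $\cP$ be the graded algebra generated by the coefficients of the universal pentagon series. By (a) there is a graded surjection $\cP\to\cH$. It is enough to show that this map is injective.

The space of indecomposable elements of $\cP$ of weight $n\ge2$ is dual to the space of Lie polynomials of degree $n$ that satisfy the linearized equation. Its dimension is at most $1$ for $n=2$, and at most $l_n$ for $n\ge3$ by (c) and (d). Hence the Hilbert series of $\cP$ is bounded coefficientwise by
\[
 \frac1{1-t^2}\prod_{n\ge3}(1-t^n)^{-l_n}=\frac1{1-t^2}\cdot\frac1{1-t^3-t^5-\cdots}=\frac1{1-t^2-t^3}.
\]
By (b), the surjection is an isomorphism.
\end{proof}

\begin{theorem}\label{th:main}
We have $\ker\zm\subset\cR\subset\ker\zeta$. In particular, every $\Q$-linear relation among motivic MZV's is a $\Q$-linear combination of the $\rho(\kappa)$.
\end{theorem}
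\begin{proof}
By Theorem \ref{th:pent} and Proposition \ref{prop:mot}, the quotient map $W\to W/\cR$ factors through $\zm\colon W\to\cH$. This is the first inclusion. The second is Corollary \ref{cor:rel}.
\end{proof}

\begin{corollary}
For $k\ge2$, let $W_k$ be the part of $W$ of weight $k$. Then
\[
 \dim_{\Q}(\cR\cap W_k)\ge2^{k-2}-d_k .
\]
If Zagier's conjecture holds in weight $k$, then equality holds, and the $\rho(\kappa)$ of weight $k$ span all linear relations among the MZV's of that weight.
\end{corollary}
\begin{proof}
The space $W_k$ has dimension $2^{k-2}$, and $\ker\zm\cap W_k$ has codimension $d_k$ in it by (b). Zagier's conjecture says that $\ker\zeta\cap W_k$ has the same codimension. Both assertions now follow from Theorem \ref{th:main}.
\end{proof}

\end{document}
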